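\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\begin{document}
\title[Coupled KdV Systems at and below $H^{-3/4}$]
{On the Well-Posedness of Some Coupled KdV Systems at and below $H^{-3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gear-Grimshaw system with dispersion coefficients of opposite signs, and the Hirota-Satsuma system with $a>-1/4$, $a\ne0$, are locally well-posed in $H^s(\R)\times H^s(\R)$ for $s\ge-3/4$, endpoint included. When the $L^2$ norm is conserved, they are globally well-posed in the same range. The earlier global results required $s\ge0$. If the dispersion coefficients have opposite signs and $(uv)_x$ is the only nonlinear term, we obtain local well-posedness for all $s$ above the scaling exponent $-3/2$. The previous range was $s\ge-13/12$.

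\medskip\noindent{\it MSC:} 35A01; 35Q53

\noindent{\it Keywords:} Gear-Grimshaw system; Hirota-Satsuma system; KdV equation
\end{abstract}
\maketitle

\section{Introduction}

We study two models for the interaction of long waves, with real data in $\HH^s=H^s(\R)\times H^s(\R)$. The first is the Hirota-Satsuma system \cite{HS},
\begin{equation}\label{hs}
\left\{\begin{array}{l}
u_t-a(u_{xxx}+6uu_x)=2bvv_x,\\
v_t+v_{xxx}+3uv_x=0,
\end{array}\right.
\end{equation}
which conserves $\int(u^2+\frac23bv^2)\,dx$. Feng \cite{F} treated it for $s\ge1$. Alvarez-Samaniego and Carvajal \cite{AC} proved local well-posedness (LWP) for $s>3/4$. For $a>-1/4$, $a\neq0$, Yang and Zhang \cite{YZ} reached $s>-3/4$, and they obtained global well-posedness (GWP) for $s\ge0$ when $b>0$. Deiga \cite{D} recently extended these results to components with different Sobolev indices. Both indices are still larger than $-3/4$ in his local theorem, and nonnegative in his global one.

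The second model is the Gear-Grimshaw system \cite{GG}, which we take without its first-order term:
\begin{equation}\label{gg0}
\left\{\begin{array}{l}
u_t+u_{xxx}+a_3v_{xxx}+uu_x+a_1vv_x+a_2(uv)_x=0,\\
b_1v_t+v_{xxx}+b_2a_3u_{xxx}+vv_x+b_2a_2uu_x+b_2a_1(uv)_x=0.
\end{array}\right.
\end{equation}
Here $b_1,b_2>0$, and $\int(b_2u^2+b_1v^2)\,dx$ is conserved. It is a case of
\begin{equation}\label{gg}
V_t+AV_{xxx}+\partial_xQ(V)=0,\qquad V=(u,v)^t,
\end{equation}
where $A$ is a real matrix and $Q:\R^2\to\R^2$ is homogeneous quadratic. The main theorem of \cite{AC} gives LWP of \eqref{gg} for $s>-3/4$ when the eigenvalues of $A$ are $\pm\alpha$, with $\alpha\in\R\setminus\{0\}$. Oh \cite{O1} showed that the threshold depends on the ratio of the eigenvalues, and Yang and Zhang \cite{YZ} classified all nonzero ratios. For a negative ratio they proved LWP for $s>-3/4$ in general, and for $s\ge-13/12$ if the diagonalized system contains only the term $(uv)_x$. They also showed that their bilinear estimates fail below these exponents. They asked whether $s=-3/4$ can be included, whether analytic well-posedness fails below their exponents, and whether the solutions are global \cite[Questions 1.1--1.3]{YZ}.

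For equal eigenvalues, GWP for $s>-3/4$ is due to Oh \cite{O2} and to Bona, Cohen and Wang \cite{BCW}, for suitable nonlinearities. For distinct eigenvalues, the global theorems for \eqref{gg0} in \cite{BPST,YZ} need $s\ge0$ or more. The non-resonant Majda-Biello system is described in \cite{Y} as similar to the case of equal eigenvalues, but we know of no proof of a global result below $L^2$ with distinct eigenvalues. For the single KdV equation, the endpoint $s=-3/4$ was settled in \cite{CCT,G,K}.

Following \cite{AC}, LWP in $\HH^s$ means existence in $C([-T,T];\HH^s)$ with $T$ depending on the norm of the data, uniqueness in an auxiliary class, and uniformly continuous dependence on bounded sets of data. GWP means that the solutions extend to every time interval and depend continuously on the data there.

Section 2 treats a diagonal system that contains both models, and has three results.
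\begin{itemize}
\item Theorem \ref{T1} gives LWP for $s\ge-3/4$ in all the cases where \cite{YZ} has $s>-3/4$, for systems without first-order terms. For these systems it answers Question 1.1 of \cite{YZ}.
\item Theorem \ref{T2} gives GWP for $s\ge-3/4$ when the $L^2$ norm is conserved, with one exception at the ratio $9$.
\item Theorem \ref{T3} lowers $-13/12$ to every $s>-3/2$, which is optimal for smooth dependence up to the endpoint. For that class of systems, the answer to Question 1.2 of \cite{YZ} is therefore negative.
\end{itemize}
Section 3 applies the first two results to \eqref{hs}. The Appendix contains the proofs of two standard lemmas.

Several tools are borrowed. From Guo \cite{G} we take the $\ell^1$ sum over modulations and the use of $L^2_xL^\infty_t$ at low frequency; Kishimoto \cite{K} has a related construction. Weighted norms that depend only on $|\hat u|$ are used as in Bejenaru and Tao \cite{BT}. The global argument is the $I$-method with a correction term of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, adapted to systems in \cite{O2,BCW,Y}. The additional ingredients are a weight along the characteristic curve of the \emph{other} component, a quartic energy estimate with no logarithmic loss, and a multiplier norm for Theorem \ref{T3}.

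\smallskip\noindent{\bf Notation:}
\begin{itemize}
\item $\jb{x}=1+|x|$ and $\zeta=(\xi,\tau)$. For $j\in\{1,2\}$, $j'=3-j$.
\item $\hat u$ is the Fourier transform, in $x$ or in $(x,t)$, normalized so that $\widehat{uv}=\hat u*\hat v$. Its inverse is $\check f$. We write $\|\cdot\|_p$ for the $L^p$ norm.
\item $N,L,H,D,K$ belong to $\{1,2,4,\dots\}$. The relation $x\simeq N$ means $N/2<|x|\le N$ if $N\ge2$, and $|x|\le1$ if $N=1$.
\item Implicit constants may depend on the coefficients and on $s$. The relation $x\ll y$ means $x\le cy$ for a sufficiently small constant $c$.
\item $\psi$ is smooth and even, $0\le\psi\le1$, $\psi=1$ on $[-1,1]$, and $\psi=0$ off $[-2,2]$.
\end{itemize}

\section{On the Gear-Grimshaw System}

\subsection{Initial Comments}
If $A$ is diagonalizable over $\R$, a linear change of unknowns puts \eqref{gg} in the form
\begin{equation}\label{sys}
\partial_tu_j+\alpha_j\partial_x^3u_j=\NN_j(u):=\sum_{k,l=1}^2c_{jkl}\,u_k\partial_xu_l,\qquad j=1,2,
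\end{equation}
with $c_{j12}=c_{j21}$. We do not impose this last condition, so that \eqref{hs} is included. We call \eqref{sys} \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(H1)] $\alpha_1\alpha_2<0$;
\item[(H2)] $0<\alpha_2/\alpha_1<1/4$ and $c_{122}=c_{212}=c_{221}=0$;
\item[(H3)] $\alpha_1=\alpha_2\ne0$ and $c_{j12}=c_{j21}$ for $j=1,2$.
\end{itemize}
Up to exchanging the components, these are the cases in Question 1.1 of \cite{YZ}. We assume admissibility throughout. The system is invariant under $(x,t)\mapsto(-x,-t)$ and under
\[
u\mapsto u^\kappa(x,t)=\kappa^{-2}u(x/\kappa,t/\kappa^3).
\]

The nonlinearity comes from a symmetric bilinear map $\NN(u,v)$, whose symbols are $i$ times
\[
n_{jkl}(\xi_1,\xi_2)=\tfrac12(c_{jkl}\xi_2+c_{jlk}\xi_1).
\]
If $\alpha_k=\alpha_l$, then $n_{jkl}$ is a multiple of $\xi_1+\xi_2$. A triple of indices is \emph{active} unless (H2) holds and the triple is a permutation of $(1,2,2)$. The symbols of inactive triples vanish.

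\begin{Lemma}\label{Lres}
Let $(j_1,j_2,j_3)$ be active, $\xi_1+\xi_2+\xi_3=0$ and $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. Put $\Omega=\sum\alpha_{j_i}\xi_i^3$. Let $z=|\xi_3|$ if $\alpha_{j_1}=\alpha_{j_2}$, and $z=|\xi_1|$ otherwise. Then
\[
|\Omega|\sim z\xi_1^2,\qquad |n_{j_3j_1j_2}(\xi_1,\xi_2)|\ls z.
\]
If $|\xi_3|\ll|\xi_1|$, then also $|\alpha_{j_1}\xi_1^2-\alpha_{j_2}\xi_2^2|\sim z|\xi_1|$.
\end{Lemma}
\begin{proof}
If the three coefficients equal $\alpha$, then $\Omega=3\alpha\xi_1\xi_2\xi_3$. Otherwise two of them equal $\alpha$ and the third equals $\beta$, with $\beta/\alpha<1/4$. For $x+y+w=0$,
\[
\alpha(x^3+y^3)+\beta w^3=-w\big[(\tfrac{\alpha}{4}-\beta)w^2+\tfrac{3\alpha}{4}(x-y)^2\big],
\]
and the bracket is a definite quadratic form. This gives the size of $\Omega$. The other two assertions are immediate.
\end{proof}

\subsection{Definition of the $Z_j$-Spaces}
Our norms are defined on the Fourier side and are monotone in $|f|$. The \emph{modulation} of the $j$-th component is $\lambda_j(\zeta)=\tau-\alpha_j\xi^3$. Set
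\[
\|f\|_{X_j}=\sum_LL^{1/2}\|f\one_{\lambda_j\simeq L}\|_2 .
\]

\begin{Lemma}\label{Llin}
For nonnegative $f\in X_j$ and $g\in X_k$,
\begin{gather}
\|f\|_{L^2_\xi L^1_\tau}+\|\jb{\lambda_j}^{1/2}f\|_2+\|\xi f\|_{L^2_\tau L^1_\xi}\ls\|f\|_{X_j},\label{lin}\\
\Big\|\int_{\zeta_1+\zeta_2=\zeta}|\alpha_j\xi_1^2-\alpha_k\xi_2^2|^{1/2}f(\zeta_1)g(\zeta_2)\Big\|_2\ls\|f\|_{X_j}\|g\|_{X_k}.\label{bil}
\end{gather}
If $f$ is supported in $|\xi|\sim N$, then
\begin{equation}\label{str}
\begin{gathered}
N^{1/6}\|\check f\|_6+N^{-1/4}\|\check f\|_{L^4_xL^\infty_t}\ls\|f\|_{X_j},\\
\|\check f\|_4\ls N^{-1/8}\sum_LL^{3/8}\|f\one_{\lambda_j\simeq L}\|_2 .
\end{gathered}
\end{equation}
\end{Lemma}
The proof is in the Appendix. We call $|\alpha_j\xi_1^2-\alpha_k\xi_2^2|$ the \emph{gap} of the pair $(f,g)$. The norms are invariant under $\zeta\mapsto-\zeta$. In a trilinear convolution integral we may therefore put any one factor in $L^2$ and apply \eqref{bil} to the other two. By \eqref{lin}, $\|f\|_1\ls N^{1/2}\|f\|_{X_j}$ if $f$ is supported in $|\xi|\ls N$.

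At low frequency we use
\[
\|f\|_Y=\|f\|_{L^2_\xi L^1_\tau}+\sup_LL^{1/2}\|f\one_{\tau\simeq L}\|_2+\sup\big\{\big\||f|*|g|\big\|_2:\|g\|_{L^2_\tau L^1_\xi}\le1\big\},
\]
and we put $\|f\|_{X_j^*}=\|f\one_{|\xi|\le1}\|_Y+\|f\one_{|\xi|>1}\|_{X_j}$. By Young's inequality, the third term of $\|f\|_Y$ is at most $\|f\|_{L^1_\tau L^2_\xi}$. Hence $\|f\|_{X_j^*}\ls\|f\|_{X_j}$. Since $\|\check g\|_{L^\infty_xL^2_t}\ls\|g\|_{L^2_\tau L^1_\xi}$, we also have:
\begin{equation}\label{maj}
\text{if $|f|\le F\in L^2$, the third term of $\|f\|_Y$ is }\ls\|\check F\|_{L^2_xL^\infty_t}.
\end{equation}

Next we define a weight. Suppose $\alpha_1\ne\alpha_2$. Let $\mathcal K$ be the finite set of common values $\alpha_kx^2=\alpha_ly^2$, where $x+y=1$ and $k,l\in\{1,2\}$. Such a value also equals $\alpha_kx^3+\alpha_ly^3$. If it were $\alpha_j$, then $x^2$ and $y^2$ would belong to $\{1,\alpha_j/\alpha_{j'}\}$, and $x+y=1$ would force $\alpha_j/\alpha_{j'}\in\{\frac14,4\}$. So $\alpha_1,\alpha_2\notin\mathcal K$. Fix $\delta>0$ with $4\delta$ less than both $|\alpha_1-\alpha_2|$ and the distance from $\{\alpha_1,\alpha_2\}$ to $\mathcal K$. Set
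\[
\omega_j=1+\one_{|\xi|>1}\,|\xi|^{1/4}\,\psi\Big(\frac{\lambda_{j'}}{\delta\xi^3}\Big).
\]
If $\alpha_1=\alpha_2$, set $\omega_j=1$. Finally,
\[
\|f\|_{Z_j}=\|\jb{\xi}^{-3/4}\omega_jf\|_{X_j^*}.
\]
These norms have the Fatou property, so they define Banach spaces.

On the support of $\omega_j-1$ we have $|\lambda_j|\sim|\xi|^3$, so $\omega_j\ls\jb{\lambda_j}^{1/12}$. Hence
\begin{equation}\label{emb}
\|\jb\xi^{-3/4}f\|_{L^2_\xi L^1_\tau}\ls\|f\|_{Z_j}\ls\|\jb\xi^{-3/4}\jb{\lambda_j}^{2/3}f\|_2 .
\end{equation}
A translation by $\theta$ in $\tau$ has norm $O(\jb\theta^{1/2})$ on $X_j^*$. Since $\omega_j\ge1$ and $|\partial_\tau\omega_j|\ls1$, it follows that
\begin{equation}\label{tra}
\|f(\cdot,\cdot-\theta)\|_{Z_j}\ls\jb\theta^2\|f\|_{Z_j}.
\end{equation}

\subsection{Multilinear Estimates in $Z_j$-Spaces}
In this subsection all functions are nonnegative.

\begin{Lemma}\label{Llow}
If $f$ is supported in $|\xi|\le R$, then
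\[
\big\|\jb\xi^{-3/4}\big(f*(\jb\xi g)\big)\big\|_2\le C_R\|f\|_{Z_k}\|g\|_{Z_l}.
\]
\end{Lemma}
\begin{proof}
The left side is at most $C_R\|f*(\jb\xi^{1/4}g)\|_2$. By \eqref{lin} for $|\xi|>1$, and by Cauchy-Schwarz for $|\xi|\le1$, we have $\|\jb\xi^{1/4}g\|_{L^2_\tau L^1_\xi}\ls\|g\|_{Z_l}$. For $f\one_{|\xi|\le1}$ use the third term of the $Y$ norm. The rest of $f$ has $L^1_\tau L^2_\xi$ norm at most $C_R\|f\|_{Z_k}$, and Young's inequality applies.
\end{proof}

The same term of the $Y$ norm gives a version of \eqref{bil} in $X^*$. For large $R$,
\begin{equation}\label{bil*}
\Big\|\int_{\zeta_1+\zeta_2=\zeta,\ \mathrm{gap}\,\gs R^2}f(\zeta_1)g(\zeta_2)\Big\|_2\ls R^{-1}\|f\|_{X_j^*}\|g\|_{X_k^*}.
\end{equation}
Indeed, if $|\xi_1|\le1$ in this integral, then $|\xi_2|\gs R$, and \eqref{lin} applies to $g$.

Given indices $j_1,\dots,j_4$, we call a nonzero point of $\Gamma_4=\{\xi_1+\dots+\xi_4=0\}$ \emph{coherent} if the four numbers $\alpha_{j_i}\xi_i^2$ are equal.

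\begin{Lemma}\label{Lfour}
Every non-coherent point of $\Gamma_4\setminus\{0\}$ has a conic neighborhood $\mathcal C$ such that, for $R\ge1$,
\[
\int_{\zeta_1+\dots+\zeta_4=0,\ (\xi_i)\in\mathcal C,\ \max|\xi_i|\sim R}\ \prod_{i=1}^4f_i(\zeta_i)\ls R^{-2}\prod_{i=1}^4\|f_i\|_{X^*_{j_i}}.
\]
\end{Lemma}
\begin{proof}
For bounded $R$, put two factors in $L^1$ and two in $L^2$. Let $R$ be large, and let $y_i=\alpha_{j_i}\xi_i^2$ at the given point. If no value occurs three times, the indices split into two pairs with different values in each pair. We then apply \eqref{bil*} twice.

Otherwise, say $y_1=y_2=y_3\ne y_4$. Then $\xi_1,\xi_2,\xi_3\ne0$. Also $\xi_4\ne0$. If not, the two of $\xi_1,\xi_2,\xi_3$ that carry the same coefficient would be equal, the third would be $-2$ times them, and the ratio of the coefficients would be $4$. Hence
\[
\textstyle\sum\alpha_{j_i}\xi_i^3=(y_4-y_1)\xi_4\ne0.
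\]
In a small cone, all $|\xi_i|\sim R$ and some factor has modulation $\gs R^3$. Put that factor in $L^2$ and the inverse transforms of the other three in $L^6$. By \eqref{lin} and \eqref{str}, this gives $R^{-3/2}R^{-1/2}$.
\end{proof}

The main estimate concerns
\[
\BB_{jkl}(f,g)(\zeta)=\jb{\lambda_j(\zeta)}^{-1}\int_{\zeta_1+\zeta_2=\zeta}|n_{jkl}(\xi_1,\xi_2)|\,|f(\zeta_1)g(\zeta_2)|.
\]

\begin{Proposition}\label{Pbil}
For all $j,k,l$, we have $\|\BB_{jkl}(f,g)\|_{Z_j}\ls\|f\|_{Z_k}\|g\|_{Z_l}$.
\end{Proposition}
\begin{proof}
We may assume that the triple is active, and we write $n=n_{jkl}$. Fix a small $c>0$ and a large dyadic $C_0$, both depending on $\alpha_1,\alpha_2,\delta$. By Lemma \ref{Llow} and \eqref{emb}, we may assume that $f$ and $g$ vanish for $|\xi|\le2C_0$. Put
\[
\mathsf a_N=N^{-3/4}\|\omega_kf\one_{\xi\simeq N}\|_{X_k},\qquad \mathsf b_N=N^{-3/4}\|\omega_lg\one_{\xi\simeq N}\|_{X_l}.
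\]
By Minkowski's inequality, $\|\mathsf a\|_{\ell^2}\ls\|f\|_{Z_k}$ and $\|\mathsf b\|_{\ell^2}\ls\|g\|_{Z_l}$.

Restrict $f$, $g$ and the output to frequencies $\simeq N_1$, $\simeq N_2$ and $\simeq N$. By symmetry, $N_1\le N_2$. Normalize the two pieces so that $\|\omega_kf\|_{X_k}=\|\omega_lg\|_{X_l}=1$. Define
\[
S(L)=\sup_h\int|n|\,f(\zeta_1)g(\zeta_2)h(\zeta_1+\zeta_2),
\]
where $h\ge0$ is supported in $\{\xi\simeq N,\ \lambda_j\simeq L\}$ and $\|h\|_2=L^{-1/2}$. Thus $\|h\|_{X_j}=1$. Without the weight $\omega_j$, the contribution of these pieces to the $Z_j$ norm is at most a constant times
\begin{equation}\label{contr}
(N_1N_2/N)^{3/4}\,\mathsf a_{N_1}\mathsf b_{N_2}\sum_LS(L).
\end{equation}
The weight costs at most a factor $O(N^{1/4})$.

Let $\ell_0,\ell_1,\ell_2$ be the modulations of $h,f,g$. Then
\[
\ell_0-\ell_1-\ell_2=\Omega:=\alpha_k\xi_1^3+\alpha_l\xi_2^3-\alpha_j\xi^3,\qquad \xi=\xi_1+\xi_2 .
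\]
Split the integral into region I, where $L\ge c|\Omega|$, and region II, where $L<c|\Omega|$. In region II we have $\max(|\ell_1|,|\ell_2|)\gs|\Omega|$, and only $O(\log N_2)$ values of $L$ occur.

\smallskip\noindent{\bf i.)} \emph{$N_1\le N_2/C_0$.} Here $N\sim N_2$ and $|\Omega|\gs N_1N_2^2$. The pairs $(f,g)$ and $(f,h)$ have gap $\sim N_2^2$, and $(g,h)$ has gap $\gs N_1N_2$. In region I, $S\ls L^{-1/2}$ and $L\gs N_1N_2^2$. In region II,
\[
S\ls N_2(N_1N_2^2)^{-1/2}(N_1N_2)^{-1/2}.
\]
So $\sum_LS\ls N_1^{-1}N_2^{-1/2}\log N_2$. The contribution, weight included, is at most a constant times $(N_1N_2)^{-1/4}(\log N_2)\,\mathsf a_{N_1}\mathsf b_{N_2}$. This is summable.

\smallskip\noindent{\bf ii.)} \emph{$N_1,N>N_2/C_0$.} Here $|\Omega|\sim N^3$. We use the $L^4$ bound in \eqref{str}. In region I, $S\ls N^{3/4}L^{-1/2}$ and $L\gs N^3$. In region II,
\[
S\ls N\cdot N^{-3/2}\cdot N^{-1/8}\cdot N^{-1/8}L^{-1/8}.
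\]
So $\sum_LS\ls N^{-3/4}$, and \eqref{contr} is $O(\mathsf a_{N_1}\mathsf b_{N_2})$. This is summable, since $N\sim N_1\sim N_2$.

It remains to consider outputs in the support of $\omega_j-1$, where $L\sim N^3$. There, either $\max(|\ell_1|,|\ell_2|)\gs N^3$, or $(f,g)$ has gap $\gs N^2$. Otherwise, homogeneity and compactness would give an element of $\mathcal K$ within $2\delta$ of $\alpha_{j'}$. In the first case use $L^2*L^1\subset L^2$, and in the second use \eqref{bil}. Both bound the convolution in $L^2$ by $O(N^{-1})$. So this part has $S\ls N^{-3/2}$, which absorbs the weight.

\smallskip\noindent{\bf iii.)} \emph{$N\le N_2/C_0$.} Here $N_1\sim N_2$. Let $z=|\xi|$ if $\alpha_k=\alpha_l$, and $z=N_2$ otherwise. By Lemma \ref{Lres}, $|n|\ls z$ and $|\Omega|\sim zN_2^2$. The pair $(f,g)$ has gap $\sim zN_2$, and the pairs containing $h$ have gap $\sim N_2^2$.

In region I, $z\ls LN_2^{-2}$. With the supremum taken over this region, \eqref{bil} gives
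\[
S(L)\ls L^{-1/2}N_2^{-1/2}\sup z^{1/2}\ls N_2^{-3/2}.
\]
If $N\ge2$, then $z$ is constant up to a factor $2$, and the sum over $L\gs zN_2^2$ is geometric. So $\sum_LS\ls N_2^{-3/2}$.

If $N=1$, the displayed bound controls the second term of the $Y$ norm. This part of $\BB_{jkl}$ is also pointwise $\ls N_2^{-2}f*g$. The first term of the $Y$ norm is then $O(N_2^{-2})$, because $\|f*g\|_{L^\infty_\xi L^1_\tau}\ls1$. By \eqref{maj} and \eqref{str}, the third term is
\[
\ls N_2^{-2}\|\check f\|_{L^4_xL^\infty_t}\|\check g\|_{L^4_xL^\infty_t}\ls N_2^{-3/2}.
\]
For every $N$, region I thus contributes $O(N^{-1/2}\mathsf a_{N_1}\mathsf b_{N_2})$, weight included. This is summable.

In region II we claim that
\begin{equation}\label{II}
S(L)\ls N^{1/2}N_2^{-2}+N_2^{-7/4}.
\end{equation}
Suppose $\alpha_k=\alpha_l$ and, say, $|\ell_1|\gs|\Omega|$. Then $|n|\ls N^{1/2}N_2^{-1}|\ell_1|^{1/2}$. Put $|\ell_1|^{1/2}f$ in $L^2$ and apply \eqref{bil} to $(g,h)$. This gives the first term of \eqref{II}.

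Suppose $\alpha_k\ne\alpha_l$. Where $|\ell_1|,|\ell_2|\ge cN_2^3$, we get $N_2\cdot N_2^{-3}\|h\|_1$, which is again bounded by the first term. Where, say, $|\ell_2|<cN_2^3$, we have
\[
\lambda_l(\zeta_1)=\ell_0-\ell_2+\alpha_j\xi^3-\alpha_l(\xi_1^3+\xi_2^3)=O\big((c+C_0^{-1})N_2^3\big).
\]
Since $l=k'$, our choice of $c$ and $C_0$ gives $\omega_k(\zeta_1)\gs N_2^{1/4}$ and $|\ell_1|\sim N_2^3$. This part of $f$ therefore has $L^2$ norm $O(N_2^{-7/4})$. Applying \eqref{bil} to $(g,h)$ proves \eqref{II}.

After summing over $L$ and $N$, region II contributes $O(N_2^{-1/4}(\log N_2)^2\mathsf a_{N_1}\mathsf b_{N_2})$, weight included. This is summable.
\end{proof}

\subsection{Local Well-Posedness}
Let $U_j(t)=e^{-t\alpha_j\partial_x^3}$ and $\DD_jF=\psi(t)\int_0^tU_j(t-t')F(t')\,dt'$. We solve
\begin{equation}\label{duh}
u_j=\psi(t)U_j(t)u_{0,j}+\DD_j\NN_j(u),\qquad j=1,2.
\end{equation}
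The next lemma is proved in the Appendix. We state it for general spaces because it is used twice.

\begin{Lemma}\label{Lit}
Let $V_1,V_2$ be Banach spaces of functions on $\R^2$ whose norms are monotone in $|f|$. Suppose that, for some $s_0$ and $p$,
\begin{itemize}
\item[(P1)] $\|\jb\xi^{s_0}f\|_{L^2_\xi L^1_\tau}\ls\|f\|_{V_j}\ls\|\jb\xi^{s_0}\jb{\lambda_j}^pf\|_2$;
\item[(P2)] $\|f(\cdot,\cdot-\theta)\|_{V_j}\ls\jb\theta^p\|f\|_{V_j}$;
\item[(P3)] $\|\BB_{jkl}(f,g)\|_{V_j}\ls\|f\|_{V_k}\|g\|_{V_l}$.
\end{itemize}
Then $\|\widehat{\DD_jF}\|_{V_j}\ls\|\jb{\lambda_j}^{-1}\hat F\|_{V_j}$.

Moreover, let $\mu\ge1$ satisfy $\mu(\xi_1+\xi_2)\le C_\mu(\mu(\xi_1)+\mu(\xi_2))$. There is $\varepsilon_0=\varepsilon_0(C_\mu)>0$ such that, if $\|u_0\|_{\HH^{s_0}}<\varepsilon_0$, then \eqref{duh} has a unique solution with $\hat u$ in a small ball of $V=V_1\times V_2$. It satisfies
\[
\|\mu\hat u\|_V\ls\|\mu\jb\xi^{s_0}\hat u_0\|_2 .
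\]
For these two norms, the map $u_0\mapsto u$ is real-analytic, and Lipschitz on bounded sets. If $u_0\in\HH^\infty$, then $u\in C(\R;\HH^\infty)$.
\end{Lemma}

Let $\mathcal Z_T$ be the class of functions $u$ on $\R\times[-T,T]$ such that $u^\kappa$, with $\kappa=T^{-1/3}$, has an extension whose Fourier transform lies in $Z=Z_1\times Z_2$. Write $P_R$ for the projection onto $|\xi|\le R$. By dominated convergence, $P_Ru\to u$ in this class. By Proposition \ref{Pbil}, $\NN(u,v)$ is then the distributional limit of $\NN(P_Ru,P_Rv)$. In particular it does not depend on the extensions.

\begin{Theorem}\label{T1}
Let \eqref{sys} be admissible, $s\ge-3/4$ and $M>0$. There is $T=T(s,M)>0$ such that every $u_0\in\HH^s$ with $\|u_0\|_{\HH^{-3/4}}<M$ gives rise to a solution $u\in C([-T,T];\HH^s)\cap\mathcal Z_T$, unique in $\mathcal Z_T$. The map $u_0\mapsto u$ is real-analytic, and Lipschitz on bounded subsets of $\HH^s$. If $u_0\in\HH^\infty$, then $u$ belongs to $C([-T,T];\HH^\infty)$ and is the only solution in that class.
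\end{Theorem}
\begin{proof}
For $\kappa\ge1$ we have $\|u_0^\kappa\|_{\HH^{-3/4}}\ls\kappa^{-3/4}\|u_0\|_{\HH^{-3/4}}$. So we may assume that the data are small and $T=1$. By \eqref{emb}, \eqref{tra} and Proposition \ref{Pbil}, Lemma \ref{Lit} applies with $V_j=Z_j$, $s_0=-3/4$ and $\mu=\jb\xi^{s+3/4}$. This gives everything except uniqueness.

Let $u,v\in\mathcal Z_1$ be solutions that agree at some time, which we translate to $0$. Fix extensions of both, and write $u+v=\phi+\phi'$ with $\phi=P_R(u+v)$. Let $I$ be an interval of length $\theta$ that has $0$ as an endpoint, and let $w$ be any extension of $(u-v)|_I$. On $I$,
\[
u-v=\DD\NN(\phi',w)+\DD\big(\one_I\NN(\phi,w)\big).
\]
For large $R$, the first term has norm at most $\frac14\|\hat w\|_Z$. For the second, use \eqref{emb}, the embedding $L^{6/5}_t\subset H^{-1/3}_t$ and Lemma \ref{Llow}. Its norm is
\[
\ls\theta^{1/3}\|\NN(\phi,w)\|_{L^2_t\HH^{-3/4}}\le C_{R,u,v}\,\theta^{1/3}\|\hat w\|_Z .
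\]
Take $\theta$ small and pass to the infimum over $w$. This gives $u=v$ on $I$. The length $\theta$ does not depend on the starting time, so $u=v$ on $[-1,1]$.

Finally, a smooth solution on $[-1,1]$ is the restriction of $\psi Uu_0+\DD(\one_{[-1,1]}\NN(u))$. It therefore lies in $\mathcal Z_1$.
\end{proof}

\subsection{Global Well-Posedness}
We now assume that, for some $\gamma_1,\gamma_2>0$ and all real Schwartz $u$,
\begin{equation}\label{mass}
\sum_j\gamma_j\int u_j\NN_j(u)\,dx=0 .
\end{equation}
This says that $\int(\gamma_1u_1^2+\gamma_2u_2^2)\,dx$ is conserved. We also assume that
\begin{equation}\label{nine}
c_{111}=0\quad\text{if }\alpha_1=9\alpha_2 .
\end{equation}
After rescaling the components, $\gamma_1=\gamma_2=1$. For $\xi_1+\xi_2+\xi_3=0$ put
\[
p_1=n_{j_1j_2j_3}(\xi_2,\xi_3),\quad p_2=n_{j_2j_3j_1}(\xi_3,\xi_1),\quad p_3=n_{j_3j_1j_2}(\xi_1,\xi_2).
\]
Polarizing \eqref{mass} gives $p_1+p_2+p_3=0$.

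Let $m(\xi)=m_0(\xi/K)$. Here $m_0$ is smooth, even and nonincreasing in $|\xi|$, with $m_0=1$ for $|\xi|\le1$ and $m_0=|\xi|^{-3/4}$ for $|\xi|\ge2$. For a solution in $C_t\HH^\infty$ define
\[
E=\sum_j\int m^2|\hat u_j|^2\,d\xi,\qquad
\Lambda_d(M)=\sum_{j_1,\dots,j_d}\int_{\xi_1+\dots+\xi_d=0}M_{j_1\dots j_d}\prod_{i=1}^d\hat u_{j_i}(\xi_i,t).
\]
Then $E'=\frac{2i}{3}\Lambda_3(M_3)$, with $M_3=\sum m^2(\xi_i)p_i$. Put $\sigma=-\frac23M_3/\Omega$, and $\sigma=0$ for inactive triples. The symbol $\sigma$ is real and even. It vanishes if all $|\xi_i|\le K$. The corrected energy $\tilde E=E+\Lambda_3(\sigma)$ satisfies $\tilde E'=3i\Lambda_4(M_4)$. Here $M_4$ is the average, over permutations of the pairs $(j_i,\xi_i)$, of
\begin{equation}\label{M4}
\sum_q\sigma_{j_1j_2q}(\xi_1,\xi_2,\xi_3+\xi_4)\,n_{qj_3j_4}(\xi_3,\xi_4).
\end{equation}

\begin{Lemma}\label{Lsig}
If $|\xi_1|\ge|\xi_2|\ge|\xi_3|>0$, then $|\sigma|\ls m^2(\xi_3)\,\xi_1^{-2}$ and $|\nabla\sigma|\ls|\xi_3|^{-1}\xi_1^{-2}$. Moreover, $|\Lambda_3(\sigma)|\ls K^{-3/2}E^{3/2}$.
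\end{Lemma}
\begin{proof}
Write
\[
M_3=\big(m^2(\xi_1)-m^2(\xi_2)\big)p_1+\big(m^2(\xi_3)-m^2(\xi_2)\big)p_3 .
\]
We have $|(m^2)'|\ls m^2/|\xi|$, and $|p_3|\ls z$ by Lemma \ref{Lres}. Hence $|M_3|\ls z\,m^2(\xi_3)$ and $|\nabla M_3|\ls z/|\xi_3|$. Since $|\Omega|\sim z\xi_1^2$ and $|\nabla\Omega|\ls\xi_1^2$, the pointwise bounds follow.

Decompose into the blocks $I_K=\{|\xi|\le K\}$ and $I_N=\{\xi\simeq N\}$, $N>K$. By Young's inequality, the blocks $N_1\sim N_2\ge N_3$ contribute at most a constant times
\[
N_1^{-2}(K/N_3)^{3/2}N_3^{1/2}(N_1/K)^{3/2}(N_3/K)^{3/4}E^{3/2}=N_1^{-1/2}N_3^{-1/4}K^{-3/4}E^{3/2}.
\]
The sum over $N_1,N_3\ge K$ is $O(K^{-3/2}E^{3/2})$.
\end{proof}

\begin{Lemma}\label{Lcoh}
Fix $j_1,\dots,j_4$ such that $M_4\not\equiv0$, and a coherent point. After relabeling, $\alpha_{j_1}=\alpha_{j_2}$, $\alpha_{j_3}=\alpha_{j_4}$, and the point satisfies $\xi_1+\xi_2=0$. In a conic neighborhood of it, almost everywhere,
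\[
|M_4|\ls R^{-2}|\xi_1+\xi_2|,\qquad R=\max|\xi_i|.
\]
\end{Lemma}
\begin{proof}
At a coherent point all the $\xi_i$ are nonzero. If the four coefficients are equal, the $|\xi_i|$ are equal and the frequencies cancel in pairs.

Suppose $j_1=j_2\ne j_3=j_4$ and $\alpha_1\ne\alpha_2$. Then $|\xi_1|=|\xi_2|\ne|\xi_3|=|\xi_4|$, which forces $\xi_1+\xi_2=0$.

Suppose exactly three coefficients are equal. The fourth frequency must then be three times as large as the others. So (H2) holds, $\alpha_1=9\alpha_2$, and the indices are a permutation of $(1,1,1,2)$. Each term of $M_4$ then has a factor indexed by $(1,1,1)$ or by an inactive triple. By \eqref{nine}, $M_4\equiv0$, so this case does not occur.

Next we show that $M_4=0$ on $\xi_1+\xi_2=0$. If $\alpha_1\ne\alpha_2$, then $j_1=j_2$ and $j_3=j_4$. Exchanging $\xi_1$ with $\xi_2$ and $\xi_3$ with $\xi_4$ leaves $M_4$ unchanged. On this plane the exchange is the map $\xi\mapsto-\xi$, and $M_4$ is odd. So $M_4=0$ there.

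If $\alpha_1=\alpha_2$, the identity $p_1+p_2+p_3=0$ shows that $c_{jkl}$ is fully symmetric. Then $\sigma_{jkl}=c_{jkl}\sigma^0$, with $\sigma^0$ even and symmetric. So $M_4$ is a linear combination, over the three splittings $\{a,b\},\{c,d\}$ of the indices, of
\[
(\xi_c+\xi_d)\big[\sigma^0(\xi_a,\xi_b,\xi_c+\xi_d)-\sigma^0(\xi_c,\xi_d,\xi_a+\xi_b)\big].
\]
Each of these vanishes on $\xi_1+\xi_2=0$.

It remains to see that each permutation of \eqref{M4} has gradient $O(R^{-2})$ near the point. Let $\xi_c,\xi_d$ be the arguments of $n$. If $\xi_c+\xi_d\ne0$ at the point, the bound follows directly from Lemma \ref{Lsig}. If $\xi_c+\xi_d=0$ there, coherence gives $\alpha_{j_c}=\alpha_{j_d}$. Then $n$ is a multiple of $\xi_c+\xi_d$, which cancels the singularity in the bound for $\nabla\sigma$. The mean value theorem finishes the proof.
\end{proof}

Put $\|u\|_K=\|m\jb\xi^{3/4}\hat u\|_Z$.

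\begin{Proposition}\label{Pquart}
For $\eta\in C_c^\infty(\R)$ and large $K$,
\[
\Big|\int\eta(t)\Lambda_4(M_4)\,dt\Big|\le C_\eta K^{-3}\|u\|_K^4 .
\]
\end{Proposition}
\begin{proof}
By \eqref{tra}, we may absorb $\eta$ into one factor. Take space-time Fourier transforms and absolute values. Restrict the four factors $f_i$ to blocks $I_{N_i}$, with $N_1\ge N_2\ge N_3\ge N_4\ge K$. Then $N_1\sim N_2$, and $\max|\xi_i|\sim N_1$ on the support of $M_4$. Also
\[
\|f_i\|_{X^*_{j_i}}\ls(N_i/K)^{3/4}e_{N_i},\qquad\text{where }\sum e_N^2\ls\|u\|_K^2 .
\]
It suffices to prove that
\begin{equation}\label{J}
\int_{\zeta_1+\dots+\zeta_4=0}|M_4|\prod f_i\ls(N_1N_3)^{-3/2}\prod\|f_i\|_{X^*_{j_i}}.
\end{equation}
Indeed, the total is then $\ls K^{-3}\sum(N_4/N_3)^{3/4}e_{N_1}e_{N_2}e_{N_3}e_{N_4}$. Cauchy-Schwarz in $(N_1,N_2)$ and Schur's test in $(N_3,N_4)$ bound this by $K^{-3}\|u\|_K^4$. We normalize the norms in \eqref{J} to $1$.

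By Lemma \ref{Lsig}, the terms of $M_4$ are $O(N_1^{-1})$, except those in which $n$ has the arguments $\xi_1,\xi_2$. Those are $O(N_3^{-1})$ if $\alpha_{j_1}=\alpha_{j_2}$, and $O(N_1N_3^{-2})$ in any case.

\smallskip\noindent{\bf i.)} \emph{$N_3\ll N_1$.} Each of $f_1,f_2$ has gap $\sim N_1^2$ with each of $f_3,f_4$. If $\alpha_{j_1}=\alpha_{j_2}$, two uses of \eqref{bil*} give $N_3^{-1}N_1^{-2}$, which is enough.

If $\alpha_{j_1}\ne\alpha_{j_2}$, then $(f_1,f_2)$ also has gap $\sim N_1^2$, and $|\sum\alpha_{j_i}\xi_i^3|\sim N_1^3$. So some factor has modulation $\gs N_1^3$, and we put it in $L^2$. Among the other three, put one of $f_3,f_4$ in $L^1$ and apply \eqref{bil*} to the remaining two. We get
\[
N_1N_3^{-2}\cdot N_1^{-3/2}\cdot N_3^{1/2}\cdot N_1^{-1}=(N_1N_3)^{-3/2}.
\]

\noindent{\bf ii.)} \emph{$N_3\sim N_1$.} Now $|M_4|\ls N_1^{-1}$. By compactness, finitely many cones from Lemmas \ref{Lfour} and \ref{Lcoh} cover $\Gamma_4\setminus\{0\}$. A cone of the first kind contributes $O(N_1^{-3})$.

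In a cone of the second kind, all $|\xi_i|\sim N_1$. With the labeling of Lemma \ref{Lcoh}, the gaps $\nu_{12}$ and $\nu_{34}$ of the two pairs are both $\sim N_1|\xi_1+\xi_2|$. Hence $|M_4|\ls N_1^{-3}\nu_{12}^{1/2}\nu_{34}^{1/2}$. Cauchy-Schwarz and two uses of \eqref{bil} give $O(N_1^{-3})$.
\end{proof}

Let $\|\phi\|_{(K)}^2=\int\max(K^2,|\xi|)^{-3/2}|\hat\phi|^2\,d\xi$. This norm is equivalent to that of $\HH^{-3/4}$. For each fixed $\phi\in\HH^{-3/4}$, it tends to $0$ as $K\to\infty$.

\begin{Theorem}\label{T2}
Let \eqref{sys} be admissible and satisfy \eqref{mass} and \eqref{nine}. Then it is globally well-posed in $\HH^s$ for every $s\ge-3/4$. For each $T$, the solution map $\HH^s\to C([-T,T];\HH^s)$ is locally Lipschitz. It is Lipschitz on bounded sets if $s>-3/4$. Moreover, there are constants $K_0,\varepsilon_1,c_1>0$ such that, if $K\ge K_0$ and $\|u_0\|_{(K)}<\varepsilon\le\varepsilon_1$, then
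\begin{equation}\label{apr}
\|u(t)\|_{(K)}\ls\varepsilon\qquad\text{for }|t|\le c_1\varepsilon^{-2}.
\end{equation}
\end{Theorem}
\begin{proof}
We first prove \eqref{apr} for $u_0\in\HH^\infty$. By symmetry we may take $t\ge0$. Replace $u$ by $u^K$. The energy $E$ of $u^K$ at time $K^3t$ is comparable to $\|u(t)\|_{(K)}^2$. So we must show that $E(0)\ls\varepsilon^2$ implies $E(t)\ls\varepsilon^2$ for $0\le t\le c_1K^3\varepsilon^{-2}$.

Apply Lemma \ref{Lit} with $\mu=m\jb\xi^{3/4}\sim\min(\jb\xi,K)^{3/4}$. Here $C_\mu$ does not depend on $K$. Whenever $E(t_0)$ is small, the smooth solution exists on $[t_0-1,t_0+1]$ and has an extension with $\|u\|_K^2\ls E(t_0)$. On that interval $E\ls E(t_0)$, and Lemma \ref{Lsig} gives $\frac12E\le\tilde E\le2E$.

We average in time in order to avoid sharp cut-offs. Take a smooth $\chi\ge0$ supported in $[0,\frac14]$, with integral $1$. Put
\[
A_p=\int\chi(t-\tfrac p4)\tilde E(t)\,dt,\qquad \eta(t)=\int_{-\infty}^t\big(\chi(t')-\chi(t'-\tfrac14)\big)\,dt'.
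\]
Then $\eta$ is supported in $[0,\frac12]$, and $A_{p+1}-A_p=\int\eta(t-\frac p4)\tilde E'(t)\,dt$. The local theory at $t_0=0$ gives $A_0\le C_1\varepsilon^2$.

Suppose that the solution exists up to time $\frac{p+1}4$, that $E\le2\tilde E$ on $[\frac p4,\frac{p+1}4]$, and that $A_p\le2C_1\varepsilon^2$. Then $E(t_0)\le4C_1\varepsilon^2$ for some $t_0$ in that interval. The local theory at $t_0$ covers $[\frac p4,\frac{p+2}4]$. There it gives $E\ls\varepsilon^2$ and $E\le2\tilde E$. By Proposition \ref{Pquart},
\[
|A_{p+1}-A_p|\le C_2K^{-3}\varepsilon^4,
\]
with $C_2$ independent of $p$. The induction continues as long as $pC_2K^{-3}\varepsilon^4\le C_1\varepsilon^2$. This proves \eqref{apr} for smooth data.

Now let $u_0\in\HH^s$ and $T>0$. Choose $\varepsilon\le\varepsilon_1$ with $c_1\varepsilon^{-2}\ge T$, and then $K\ge K_0$ with $\|u_0\|_{(K)}<\varepsilon$. Smooth data in the open set $\{\|\cdot\|_{(K)}<\varepsilon\}$ give solutions that are uniformly bounded in $\HH^{-3/4}$ on $[-T,T]$. A fixed number of applications of Theorem \ref{T1} shows that the solution map is Lipschitz on the $\HH^s$-bounded subsets of this set. By density it extends to rough data, and the extension continues the local solutions. If $s>-3/4$, a single $K$ serves for any given bounded subset of $\HH^s$.
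\end{proof}

\begin{Corollary}
Let $s\ge-3/4$. System \eqref{gg} is locally well-posed in $\HH^s$ if $\det A<0$, or if $A$ is a nonzero multiple of the identity. System \eqref{gg0} is globally well-posed in $\HH^s$ if $b_2a_3^2>1$, or if $a_3=0$ and $b_1=1$.
\end{Corollary}
\begin{proof}
If $\det A<0$, the eigenvalues are real and have opposite signs, which is (H1). The scalar case is (H3). For \eqref{gg0} we have $\det A=(1-b_2a_3^2)/b_1$, and $A$ is self-adjoint for the inner product defined by $b_2u^2+b_1v^2$. In an orthonormal basis of eigenvectors, \eqref{mass} holds.
\end{proof}

\subsection{Local Well-Posedness below $-3/4$}
In this subsection the system is
\begin{equation}\label{cross}
\partial_tu_j+\alpha_j\partial_x^3u_j=\beta_j\partial_x(u_1u_2),\qquad j=1,2,\qquad\alpha_1\alpha_2<0 .
\end{equation}
Fix $0<\epsilon\le\frac14$, and put $s_0=-\frac32+\epsilon$ and $\epsilon'=\epsilon/100$. Let
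\[
\rho=\max(1,|\xi|,|\tau|^{1/3}),\qquad d=\min(\jb{\lambda_1},\jb{\lambda_2}),\qquad f_H=f\one_{\rho\simeq H}.
\]
Note that $\max(\jb{\lambda_1},\jb{\lambda_2})\sim\rho^3$. Define
\[
w_j=\frac{\rho^{s_0+1}\jb{\lambda_j}}{(|\xi|+\rho^{-9})\,d^{1/2-\epsilon'}},\qquad
[f]_j=\sup H^{1+\epsilon}\int_{\Delta_H}|f(\zeta_1)|\,p(\zeta_2)\,q(\zeta_1+\zeta_2).
\]
The supremum is over dyadic $H$ and over $p,q\ge0$ in the unit ball of $X_{j'}$. The set $\Delta_H$ is where $|\xi_1|$, $|\xi_2|$ and $|\xi_1+\xi_2|$ all lie in $[H/C_*,C_*H]$. The constant $C_*$ is fixed in Step 1 below. Our norm is
\[
\|f\|_{W_j}=\|w_jf\|_2+\|\jb\xi^{s_0}f\|_{L^2_\xi L^1_\tau}+[f]_j .
\]
Again all functions are nonnegative. If $\|w_jf\|_2\le1$, the definition of $w_j$ gives
\begin{gather}
\|f_H\one_{|\xi|\le M}\|_{X_j}\ls H^{1/2-\epsilon}(M+H^{-9})\quad(M>0),\qquad \|f_H\|_{X_j}\ls H^{3/2-\epsilon},\label{F1}\\
\|f_H\one_{\jb{\lambda_{j'}}\le D}\|_2\ls H^{-3/2-\epsilon}D^{1/2}\qquad(D\ll H^3).\label{F2}
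\end{gather}

Let $q$ be supported in $\rho\sim H$. Let $p$ be supported in $|\xi|\ls H$ if $k\ne l$, and in $|\xi|\ll H$ if $k=l$. Then
\begin{equation}\label{F3}
\|p*q\|_2\ls H^{-1}\|p\|_{X_k}\|q\|_{X_l}.
\end{equation}
Indeed, where $q$ has frequency $\gs H$, the gap is $\gs H^2$; for $k\ne l$ this uses $\alpha_1\alpha_2<0$. Elsewhere $\jb{\lambda_l}\sim H^3$ on the support of $q$, and we use $\|q\|_2\|p\|_1$.

\begin{Lemma}\label{Lred}
In the definition of $[f]_j$, the part of the integral where $p$ or $q$ has modulation $\gs H^3$ contributes $O(\|w_jf\|_2)$. Where both modulations are $\ll H^3$, we have $\rho(\zeta_1)\sim H$ and $|\lambda_j(\zeta_1)|\sim H^3$. The spaces $W_j$ satisfy {\rm(P1)} and {\rm(P2)}.
\end{Lemma}
\begin{proof}
In the first part, split $f$ into the pieces $f_{H'}$, with $H'\gs H$. For each piece, $p$ or $q$ has modulation $\gs H'^3$. Put that factor in $L^2$ and apply \eqref{F3} and \eqref{F1} to the other two. This gives $H'^{-1-\epsilon}\|w_jf\|_2$, which we sum over $H'$. The second assertion follows from Lemma \ref{Lres}.

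We have $w_j\ls\jb\xi^{s_0}\jb{\lambda_j}^5$. The part of the integral with small modulations is $\ls H^{1/2}\|f\one_{|\xi|\sim H,\,|\lambda_j|\sim H^3}\|_2$. These two bounds give (P1). Translation by $\theta$ changes $w_j$ by at most a power of $\jb\theta$, and in $[f]_j$ it amounts to translating $q$. This gives (P2).
\end{proof}

\begin{Lemma}\label{Lhh}
Let $\|w_1f\|_2,\|w_2g\|_2\le1$ and $H_1\sim H_2\gg H\ge N$. Let $\varphi$ be supported in $\{\rho\ls H,\ |\xi|\ls N\}$. Suppose that $\|\varphi\|_1\le\Theta$, and that
\[
\|p*\varphi\|_2\le\Theta\,(NH_2^2+H^3)^{-1/2}\|p\|_{X_i}
\]
for $i=1,2$ and all $p$ supported in $|\xi|\sim H_2$. Then $\int(f_{H_1}*g_{H_2})\varphi\ls\Theta H_2^{-2\epsilon}$.
\end{Lemma}
\begin{proof}
Where both inputs have modulation $\gs H_2^3$, use $L^2\times L^2\times L^1$ and \eqref{F1}. Otherwise, say $\lambda_2(\zeta_2)\simeq L\ll H_2^3$, and call this piece $g^L$. Then $|\xi_2|\sim H_2$. Since
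\[
\lambda_2(\zeta_1)=\tau-\lambda_2(\zeta_2)-\alpha_2(\xi_1^3+\xi_2^3),
\]
we have $\jb{\lambda_2(\zeta_1)}\ls L+NH_2^2+H^3\ll H_2^3$. By \eqref{F2}, the contribution is
\[
\ls H_2^{-3/2-\epsilon}(L+NH_2^2+H^3)^{1/2}\|g^L(-\,\cdot)*\varphi\|_2\ls H_2^{-3/2-\epsilon}\,\Theta\,\|g^L\|_{X_2}.
\]
For the term with $L^{1/2}$ we used Young's inequality and $\|\varphi\|_1\le\Theta$. Now sum over $L$ and use \eqref{F1}.
\end{proof}

\begin{Proposition}\label{Pcross}
For $j=1,2$, we have $\big\||\xi|\jb{\lambda_j}^{-1}(f*g)\big\|_{W_j}\ls\|f\|_{W_1}\|g\|_{W_2}$.
\end{Proposition}
\begin{proof}
Let $\|f\|_{W_1}=\|g\|_{W_2}=1$. Put $G=f*g$ and $F=|\xi|\jb{\lambda_j}^{-1}G$.

\smallskip\noindent{\bf Step 1: the weighted $L^2$ norm.} We have $w_jF\le\rho^{s_0+1}d^{\epsilon'-1/2}G$. Consider pieces $f_{H_1}$ and $g_{H_2}$; by symmetry, $H_1\le H_2$. Let $h$ be supported where $\rho\simeq H$ and $d=\jb{\lambda_i}\simeq D$, with $\|h\|_2=D^{-1/2}$. Thus $\|h\|_{X_i}\ls1$, $H\ls H_2$ and $D\ls H^3$. Apart from one term treated separately in iii.), we show that
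\begin{equation}\label{goal}
J:=\int(f_{H_1}*g_{H_2})h\ls H^{1/2-\epsilon}H_2^{-\epsilon}\log(2H_2).
\end{equation}
The contribution to the norm is $H^{-1/2+\epsilon}D^{\epsilon'}J\ls H_2^{-\epsilon/2}$. This is summable over all four parameters.

\smallskip\noindent{\bf i.)} \emph{$H\ll H_2$.} By \eqref{bil}, Lemma \ref{Lhh} applies with $\varphi=h$, $N=H$ and $\Theta\sim H^{1/2}$. It gives \eqref{goal}.

\smallskip\noindent{\bf ii.)} \emph{$H\sim H_1\sim H_2$.} If $D\gs H^3$, then \eqref{F3} and \eqref{F1} give $J\ls H^{-3/2}H^{-1}H^{3-2\epsilon}$. Let $D\ll H^3$ and, by symmetry, $i=2$. Where $g$ has modulation $\gs H^3$, put $g$ in $L^2$ and apply \eqref{F3} to $(f,h)$. This gives the same bound.

In the remaining part, $|\xi_2|\sim|\xi_1+\xi_2|\sim H$ and $|\tau_1|\ls cH^3+|\xi_1|H^2$, with $c$ as small as we please. Since $\rho(\zeta_1)\sim H$, this forces $|\xi_1|\sim H$. We fix $C_*$ so that this part lies in $\Delta_H$; the choice depends only on $\alpha_1$ and $\alpha_2$. Then
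\[
J\ls H^{-1-\epsilon}[f]_1\|g_{H_2}\|_{X_2}\ls H^{1/2-2\epsilon}.
\]

\noindent{\bf iii.)} \emph{$H_1\ll H_2\sim H$.} First consider the part of $f$ with $|\xi_1|\le1/H_2$. By \eqref{F1}, the sum over $H_1\ll H_2$ of its $X_1$ norms is $O(1)$. By \eqref{F3}, it contributes
\[
\ls H_2^{s_0}\|g_{H_2}\|_{X_2}\ls\|w_2g_{H_2}\|_2 .
\]
These outputs are supported in $\rho\sim H_2$, so they can be summed in $\ell^2$.

Split the rest of $f_{H_1}$ into $O(\log H)$ pieces with $|\xi_1|\sim M$, where $H^{-1}\ls M\le H_1$. If $|\xi_2|\ll H$, then $g$ has modulation $\sim H^3$. Otherwise Lemma \ref{Lres} applies. In both cases, one of $f,g,h$ has modulation $\gs MH^2$.

If it is $g$ or $h$, put that factor in $L^2$ and apply \eqref{F3} to the other two. By \eqref{F1},
\[
J\ls(MH^2)^{-1/2}H^{-1}\cdot H_1^{1/2-\epsilon}(M+H_1^{-9})\cdot H^{3/2-\epsilon}\ls H^{1/2-2\epsilon}.
\]
If it is $f$, we may assume $|\xi_2|\sim H$. Then $H_1^3\gs MH^2\gs H$, so $H_1^{-9}\ls M$. The pair $(g,h)$ has gap $\gs MH$. Hence
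\[
J\ls(MH^2)^{-1/2}H_1^{1/2-\epsilon}M\cdot(MH)^{-1/2}H^{3/2-\epsilon}\ls H^{1/2-2\epsilon}.
\]
This completes the proof that $\|w_jF\|_2\ls1$.

\smallskip\noindent{\bf Step 2: the $L^2_\xi L^1_\tau$ norm.} Where $\rho\ls\jb\xi$, we have $w_j\gs\jb\xi^{s_0}\jb{\lambda_j}^{1/2+\epsilon'}$. Step 1 and Cauchy-Schwarz handle this region. Where $\xi\simeq N$ and $\rho\simeq H\gg N$, we have $\jb{\lambda_j}\sim H^3$. It suffices to show that
\begin{equation}\label{L2L1}
\|G_H\one_{\xi\simeq N}\|_{L^2_\xi L^1_\tau}\ls N^{1/2}H^{3-2\epsilon}.
\end{equation}
The contribution is then $O(N^\epsilon H^{-2\epsilon})$, which is summable.

For $H_1,H_2\ls H$, use $\|f_{H_1}*g_{H_2}\|_{L^\infty_\xi L^1_\tau}\ls(H_1H_2)^{3/2-\epsilon}$. For $H_1\sim H_2\gg H$, test against $\varphi=\phi(\xi)\one_{|\tau|\le H^3}$, where $\|\phi\|_2=1$ and $\phi$ is supported in $\xi\simeq N$. Then $\|\varphi\|_1\ls N^{1/2}H^3$. For $p$ as in Lemma \ref{Lhh}, Young's inequality and \eqref{lin} give
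\begin{align*}
\|p*\varphi\|_2&\le\|p\|_{L^2_\tau L^1_\xi}\|\varphi\|_{L^1_\tau L^2_\xi}\ls H_2^{-1}H^3\|p\|_{X_i},\\
\|p*\varphi\|_2&\le\|p\|_{L^2_\xi L^1_\tau}\|\varphi\|_{L^1_\xi L^2_\tau}\ls N^{1/2}H^{3/2}\|p\|_{X_i}.
\end{align*}
So Lemma \ref{Lhh} applies with $\Theta\sim N^{1/2}H^3$. Summing over $H_2$ gives \eqref{L2L1}.

\smallskip\noindent{\bf Step 3: the norm $[F]_j$.} By Step 1 and Lemma \ref{Lred}, we may assume that $p$ and $q$ have frequency $\sim H$ and modulation $\ll H^3$. Then $F\ls H^{-2}G$ on the domain of integration. Put
\[
\varphi(\zeta)=\one_{|\xi|\sim H}\int p(\zeta')q(\zeta+\zeta')\,d\zeta' .
\]
This function is supported in $\rho\sim H$, and we need $\int G\varphi\ls H^{1-\epsilon}$.

Let $H_1\sim H_2\gg H$. We have $\|\varphi\|_1\le\|p\|_1\|q\|_1\ls H$. If $\tilde p$ has frequency $\sim H_2$, then
\[
\|\tilde p*\varphi\|_2\le\|\tilde p*q\|_2\|p\|_1\ls H_2^{-1}H^{1/2}\|\tilde p\|_{X_i}.
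\]
Lemma \ref{Lhh}, with $N=H$ and $\Theta\sim H$, gives $O(H^{1-2\epsilon})$ after summation.

Let $H_1,H_2\ls H$. The integral is quadrilinear in $f_{H_1},g_{H_2},p,q$, and its largest frequency is $\sim H$. Both $\alpha_1$ and $\alpha_2$ occur and they have opposite signs, so no point is coherent. Lemma \ref{Lfour} and \eqref{F1} give $H^{-2}(H_1H_2)^{3/2-\epsilon}$. The sum is again $O(H^{1-2\epsilon})$.
\end{proof}

\begin{Theorem}\label{T3}
Let $s>-3/2$ and $M>0$. There is $T=T(s,M)>0$ with the following property. Smooth solutions of \eqref{cross} with $\|u_0\|_{\HH^s}<M$ exist on $[-T,T]$. The map $u_0\mapsto u$ has a unique continuous extension from this ball of $\HH^s$ into $C([-T,T];\HH^s)$, and the extension is real-analytic and Lipschitz. After scaling, its values are the solutions of \eqref{duh} with $\hat u$ in a small ball of $W_1\times W_2$, where they are unique.

If $s<-3/2$ and $(\beta_1,\beta_2)\ne(0,0)$, the solution map into $C([-T,T];\HH^s)$ is not $C^2$ at the origin, for any $T>0$.
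\end{Theorem}
\begin{proof}
Choose $\epsilon$ so that $s_0\le s$. For $\kappa\ge1$, $\|u_0^\kappa\|_{\HH^{s_0}}\ls\kappa^{-\epsilon}\|u_0\|_{\HH^{s_0}}$, so we may assume that the data are small. By Lemma \ref{Lred} and Proposition \ref{Pcross}, Lemma \ref{Lit} applies with $V_j=W_j$ and $\mu=\jb\xi^{s-s_0}$. Smooth solutions are unique by Theorem \ref{T1}, and smooth data are dense. This proves the first part.

For the second, take $u_0=(\phi,\phi)$ with $\hat\phi=N^{-s}\one_{N\le|\xi|\le N+1}$, so that $\|u_0\|_{\HH^s}\sim1$. The $j$-th component of the quadratic Picard term has Fourier transform
\[
i\beta_j\xi\,e^{it\alpha_j\xi^3}\int\!\!\int_0^te^{it'\Omega}\,dt'\,\hat\phi(\xi_1)\hat\phi(\xi-\xi_1)\,d\xi_1,\qquad|\Omega|\ls N^3 .
\]
Take $t=cN^{-3}$ with $c$ small. On $\frac14\le\xi\le\frac12$ the modulus is $\gs|\beta_j|N^{-3-2s}$, which is unbounded as $N\to\infty$.
\end{proof}

\section{On the Hirota-Satsuma System}

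\subsection{Local and Global Well-Posedness}

\begin{Theorem}\label{T4}
Let $a>-1/4$, $a\ne0$ and $s\ge-3/4$. Then \eqref{hs} is locally well-posed in $\HH^s$ for every $b\in\R$. It is globally well-posed in $\HH^s$ if $b>0$.
\end{Theorem}
\begin{proof}
Put $(u_1,u_2)=(v,u)$. Then $\alpha_1=1$ and $\alpha_2=-a$. The only coefficients that can be nonzero are $c_{121}=-3$, $c_{211}=2b$ and $c_{222}=6a$. So (H1) holds if $a>0$, (H2) holds if $-1/4<a<0$, and \eqref{nine} always holds. If $b>0$, then \eqref{mass} holds with $\gamma_1=\frac23b$ and $\gamma_2=1$. Apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

\subsection{Ill-Posedness}
As observed in \cite{AC}, system \eqref{hs} reduces to the KdV equation when $v=0$. The KdV flow is not uniformly continuous on bounded subsets of $H^s(\R)$ for $-1\le s<-3/4$ \cite{CCT}. So, with our definition of LWP, the exponent $-3/4$ in Theorem \ref{T4} cannot be lowered. The same argument applies to \eqref{sys} whenever $c_{111}\ne0$ and $c_{211}=0$. Thus Theorem \ref{T1} is optimal for the class of admissible systems, and already for the class in the main theorem of \cite{AC}.

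\subsection{Future Work}
We have not treated first-order terms, which \cite{YZ} allows when $s>-3/4$. The endpoint $s=-3/2$ for \eqref{cross} remains open. So does global existence below $L^2$ when \eqref{nine} fails. In that case a wave can interact coherently with its third harmonic. A different multiplier $m$ for each component, as in \cite{Y}, may help.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Llin}]
By the triangle inequality, we may assume that $f$ and $g$ have modulations $\simeq L_1$ and $\simeq L_2$. Then \eqref{lin} follows from Cauchy-Schwarz and the bound $\int_{|\tau-\alpha_j\xi^3|\le L_1}\xi^2\,d\xi\ls L_1$.

For \eqref{bil}, fix $\zeta$ and let $P(\xi_1)=\alpha_j\xi_1^3+\alpha_k(\xi-\xi_1)^3$. The gap equals $|P'|/3$. On the domain of integration, $|\tau-P(\xi_1)|\le L_1+L_2$, and $\tau_1$ ranges over a set of measure $O(\min(L_1,L_2))$. Since $P$ has at most three intervals of monotonicity, the integral of the gap over the domain is $O(L_1L_2)$. Now apply Cauchy-Schwarz.

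For \eqref{str} we use the estimates of Kenig, Ponce and Vega \cite{KPV1,KPV2}:
\[
\big\||\partial_x|^{1/6}U_j(t)\phi\big\|_{L^6_{x,t}}\ls\|\phi\|_2,\qquad
\|U_j(t)\phi\|_{L^4_xL^\infty_t}\ls\big\||\partial_x|^{1/4}\phi\big\|_2 .
\]
Write $\check f=\int e^{it\theta}U_j(t)\phi_\theta\,d\theta$, where $\hat\phi_\theta(\xi)=f(\xi,\theta+\alpha_j\xi^3)$. Then $\int\|\phi_\theta\|_2\,d\theta\ls\|f\|_{X_j}$, and Minkowski's inequality gives the first line of \eqref{str}. The second line follows from $\|\check f\|_4\le\|\check f\|_6^{3/4}\|\check f\|_2^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lit}]
Let $\lambda=\lambda_j(\xi,\tau)$ and $\lambda'=\lambda_j(\xi,\tau')$. Then
\[
\widehat{\DD_jF}(\xi,\tau)=\int\frac{\hat\psi(\lambda-\lambda')-\hat\psi(\lambda)}{i\lambda'}\,\hat F(\xi,\tau')\,d\tau' .
\]
The kernel is $\ls\jb{\lambda'}^{-1}\big(\jb{\tau-\tau'}^{-p-2}+\jb\lambda^{-p-2}\big)$. The first term is handled by (P2), and the second by the two inequalities in (P1). This proves the bound for $\DD_j$. Also, (P1) bounds the free term in \eqref{duh} by $\|u_0\|_{\HH^{s_0}}$.

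By monotonicity and (P3), the map $\mathcal T=\DD\NN$ satisfies
\[
\|\mu\,\widehat{\mathcal T(u,v)}\|_V\ls C_\mu\big(\|\mu\hat u\|_V\|\hat v\|_V+\|\hat u\|_V\|\mu\hat v\|_V\big).
\]
So $\mathcal T$ is bounded for the norm $\|\hat u\|_V+\vartheta\|\mu\hat u\|_V$, uniformly in $\vartheta\ge0$. Given a bounded set of data, choose $\vartheta>0$ so that the free terms are small in this norm. The contraction principle gives the solution, with analytic and Lipschitz dependence. The displayed inequality then gives the bound for $\|\mu\hat u\|_V$ by absorption. Continuity in time follows from (P1).

Finally, if $u_0\in\HH^\infty$, the map $y\mapsto u_0(\cdot+y)$ is smooth into $\HH^{s_0}$. The solution map is smooth and commutes with translations. Hence $u\in C(\R;\HH^\infty)$.
\end{proof}

\end{document}
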